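# Stability of the logarithmic Hardy–Littlewood–Sobolev inequality by conformal equipartition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planar log-HLS deficit is at least one third of the squared $L^1$ distance to the optimizers. Carlen's constant was $1/8$, and later results give $1/4$. We show that the best constant is less than $0.366$. We also add an explicit remainder to the sharp relative entropy stability inequality. The proofs rest on a conformal equipartition theorem for measures on the sphere.

## 1. Introduction

Let $\rho$ be a probability density on $\mathbb R^2$ with $\rho\log\rho$ and $\rho\log(e+|x|^2)$ integrable. The log-HLS inequality of Carlen–Loss [CL] and Beckner [B] states that
$$\mathcal H(\rho):=\int\rho\log\rho+2\iint\rho(x)\log|x-x'|\,\rho(x')\,dx\,dx'+1+\log\pi\ \ge 0 .$$
Equality holds exactly on the set $\mathcal M$ of translates and mass-preserving dilates of $\pi^{-1}(1+|x|^2)^{-2}$. Let $c_*$ be the largest constant such that, for all $\rho$,
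$$\mathcal H(\rho)\ge c_*\inf_{g\in\mathcal M}\|\rho-g\|_1^2 .$$
Write $D(\rho\|g)=\int\rho\log(\rho/g)$ for the relative entropy.

### Previous results

Carlen and Figalli [CF] proved a stability bound with exponent $20$ under additional hypotheses. Carlen [C, Theorem 1.3] proved $c_*\ge 1/8$, using the solution of the Chang–Yang conjecture by Gui and Moradifam [GM].

Andreasson, Berman and Svensson [ABS], and independently Ghosh, Karmakar, Sinha and Verma [GKSV, Theorem 1.1], then proved the sharp log-HLS inequality on $S^2$ under a zero centre-of-mass constraint. Their result is equivalent to
$$\mathcal H(\rho)\ge\tfrac12\inf_{g\in\mathcal M}D(\rho\|g). \tag{1}$$
With Pinsker's inequality this gives $c_*\ge1/4$, the best bound known to me. The constants in (1) and in Pinsker's inequality are both optimal, so neither step can be improved separately.

### New results

We identify $\mathbb R^2\cup\{\infty\}$ with $S^2$ by stereographic projection, and write $\sigma$ for the uniform probability measure on $S^2$.

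An *octant partition* is obtained by cutting $S^2$ into two hemispheres and then cutting each hemisphere into four octants through its pole. The two halves may be rotated independently about the polar axis.

Call $g\in\mathcal M$ a *median* of $\rho$ if some Möbius transformation pushes $g$ forward to $\sigma$, and pushes $\rho$ forward to a measure giving mass $1/8$ to each cell of an octant partition.

**Theorem 1.** *Every $\rho$ has a median, and every median $g$ satisfies*
$$\mathcal H(\rho)\ \ge\ \frac13\|\rho-g\|_1^2+\frac1{94}\|\rho-g\|_1^4 .$$
*Moreover,*
$$\frac13\le c_*\le\frac{8}{12+9\log3}=0.3655\ldots$$

Thus $1/3$ is within 9% of the best constant. I do not determine $c_*$ exactly.

**Theorem 2.** *Put $\kappa=1-\log2$. Every median $g$ of $\rho$ satisfies*
$$\mathcal H(\rho)\ \ge\ \frac12D(\rho\|g)+\frac\kappa4\int\frac{(\rho-g)^2}{\rho+g}\ \ge\ \frac12D(\rho\|g)+\frac\kappa8\|\rho-g\|_1^2 .$$
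*In this statement about medians, none of the constants $\frac12$, $\frac\kappa4$, $\frac\kappa8$ can be increased.*

Theorem 2 strictly strengthens (1). The proofs use neither (1) nor [GM], and they give a short new proof of both inequalities (see the remark in §4).

Several ideas have precedents. Balancing a measure by a Möbius map goes back to Hersch [H], and octant partitions resemble Yao–Yao partitions. Lehec [L] used the latter to reduce a functional inequality to orthants. Frank and Lieb [FL] used reflections in mass-bisecting spheres for the HLS inequality. Lemma 5 follows Talenti's level-set method [T]. The gain of a factor two for even functions goes back to Moser [M].

## 2. Preliminaries

From now on, a *density* is a probability density on $(S^2,\sigma)$ with $D(\rho):=\int\rho\log\rho<\infty$. It is *even* if $\rho(-x)=\rho(x)$. A function is *unconditional* if it is even in each of $x_1,x_2,x_3$. Put
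$$E(\rho)=-2\iint(\rho(x)-1)\log|x-x'|\,(\rho(x')-1)\,d\sigma\,d\sigma=\int(\rho-1)(-\Delta)^{-1}(\rho-1).$$

Under stereographic projection, $\mathcal H$ becomes $D-E$, which is invariant under Möbius push-forward [CL]. The set $\mathcal M$ becomes the set of Möbius images of $\sigma$, with densities
$$g_o(x)=\Big(\frac{1-|o|^2}{|x-o|^2}\Big)^2,\qquad o\in\mathbb R^3,\ |o|<1 .$$
Any quantity $\int\phi(\rho/g)\,g$ is unchanged when $\rho$ and $g$ are pushed forward together.

Expansion in spherical harmonics gives
$$E(\rho)=\sup_w\Big\{\int(\rho-1)w-\frac14\int|\nabla w|^2\Big\}. \tag{2}$$
The supremum may be taken over Lipschitz functions or over polynomials, and over even polynomials if $\rho$ is even. In particular, $E$ is convex and lower semicontinuous in $L^1$.

For a probability density $\varrho$ on $[0,1]$, write
$$F(s)=\int_0^s\varrho,\qquad y(s)=F(s)-s .$$
The function $s=1-|x_3|$ is uniformly distributed under $\sigma$, and $|\nabla s|^2=s(2-s)$. Hence (2) gives
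$$E(\rho)=\int_0^1\frac{y^2}{s(2-s)}\,ds\qquad\text{if }\rho(x)=\varrho(1-|x_3|). \tag{3}$$

Let $B(u|v)=u\log(u/v)-u+v\ge0$. For $L\in\{1,2\}$ define
$$h_L(F,s)=B(F|s)-B(L-F\,|\,L-s),\qquad \varrho_L=\frac{F(L-F)}{s(L-s)} .$$
Then $\partial_Fh_L=\log\varrho_L$ and $\partial_sh_L=1-\varrho_L-\frac{y^2}{s(L-s)}$. So, if $\varrho$ is bounded above and away from zero,
$$B(\varrho|1)-\frac{y^2}{s(L-s)}=\frac{d}{ds}h_L(F(s),s)+B(\varrho|\varrho_L). \tag{4}$$
For $L=1$ both boundary terms vanish, and
$$\int_0^1\varrho\log\varrho=\int_0^1\frac{y^2}{s(1-s)}+\int_0^1B(\varrho|\varrho_1). \tag{5}$$

## 3. Conformal equipartition

**Proposition 3.** *Every density has a median.*

*Proof.* Let $\mu_o$ be the push-forward of $\rho\sigma$ under the Möbius map
$$T_o(x)=o+\frac{(1-|o|^2)(x+o)}{|x+o|^2},\qquad |o|<1 .$$
We seek $o$ and an octant partition whose cells all have $\mu_o$-mass $1/8$.

*Configuration space.* Let $Y$ be the closed 4-manifold of tuples $(n,e_1^+,e_2^+,e_1^-,e_2^-)$, where $n\in S^2$ and $(e_1^\pm,e_2^\pm)$ are two orthonormal bases of $n^\perp$. For $\epsilon=(\epsilon_0,\epsilon_1,\epsilon_2)\in\{\pm\}^3$ set
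$$a_\epsilon=\epsilon_0n,\qquad b_\epsilon=\epsilon_1e_1^{\epsilon_0},\qquad c_\epsilon=\epsilon_2e_2^{\epsilon_0},\qquad v_\epsilon=a_\epsilon+b_\epsilon+c_\epsilon .$$
Let $O_\epsilon$ be the octant with vertices $a_\epsilon,b_\epsilon,c_\epsilon$.

Let $G$ be the group of order $128$ generated by the signed permutations of each basis and by the flip $(n,e^+,e^-)\mapsto(-n,e^-,e^+)$. It acts freely on $Y$ and only relabels the octants. It therefore acts by permuting coordinates on
$$W=\Big\{m\in\mathbb R^8:\sum_\epsilon m_\epsilon=0\Big\}.$$

Fix $A=\operatorname{diag}(1,2,3)$ and a radius $r_0<1$, to be chosen below. On $X=\{|o|\le r_0\}\times Y$ define two continuous $G$-equivariant maps into $W$:
$$(\Phi_1)_\epsilon=\mu_o(O_\epsilon)-\tfrac18,\qquad
(\Phi_0)_\epsilon=o\cdot v_\epsilon+a_\epsilon\cdot Ab_\epsilon+a_\epsilon\cdot Ac_\epsilon+b_\epsilon\cdot Ac_\epsilon .$$
They are sections of the rank 7 vector bundle $(X\times W)/G$ over the compact 7-manifold with boundary $X/G$. We must show that $\Phi_1$ has a zero.

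*Zeros of $\Phi_0$.* Expand in $\epsilon_1,\epsilon_2$. Up to an invertible linear change of coordinates on $W$, the equation $\Phi_0=0$ reads
$$o\cdot n=0,\qquad (o\pm An)\cdot e_i^\pm=0\quad(i=1,2),\qquad e_1^\pm\cdot Ae_2^\pm=0 .$$
These seven equations say that $o=0$ and that $n$ and all the $e_i^\pm$ are eigenvectors of $A$. Hence $\Phi_0$ has exactly three zeros in $X/G$, one for each eigenline $\mathbb Rn$.

These zeros are nondegenerate. If $An=\alpha n$, the first five linearized equations give $\dot o\pm(A-\alpha)\dot n=0$ with $\dot n\perp n$, so $\dot o=\dot n=0$. The remaining variations rotate the two bases in $n^\perp$. The last two linearized equations force both angular velocities to vanish, because the eigenvalues of $A$ are distinct.

*The boundary.* For $|o|=r_0$ put $\hat o=o/|o|$ and $\Lambda(m)=\sum_\epsilon m_\epsilon\,\hat o\cdot v_\epsilon$. Summing over the signs gives $\Lambda(\Phi_0)=8r_0>0$, since the terms containing $A$ cancel.

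We have $\sum v_\epsilon=0$, $|v_\epsilon|=\sqrt3$, and $x\cdot v_\epsilon\ge1$ on $O_\epsilon$. Therefore
$$\Lambda(\Phi_1)=\sum_\epsilon\int_{O_\epsilon}\hat o\cdot v_\epsilon\,d\mu_o\ \ge\ 1-\sqrt3\int|x-\hat o|\,d\mu_o .$$
Now $|T_ox-o|=(1-|o|^2)/|x+o|$, and small caps have uniformly small $\rho\sigma$-mass. So the last integral tends to $0$ as $r_0\uparrow1$, uniformly in $\hat o$.

Choose $r_0$ so that $\Lambda(\Phi_1)>0$ on $\partial X$. Then the homotopy $(1-t)\Phi_0+t\Phi_1$ has no zeros on the boundary. The mod 2 intersection number with the zero section is invariant under such homotopies. It is odd for $\Phi_0$, so $\Phi_1$ has a zero. ∎

**Corollary 4.** *Let $g$ be a median of $\rho$. There are unconditional densities $\rho^1,\dots,\rho^8$ such that*
$$\mathcal H(\rho)\ge\frac18\sum_j\mathcal H(\rho^j),\qquad \int\phi(\rho/g)\,g=\frac18\sum_j\int\phi(\rho^j)$$
*for every continuous $\phi$ that is bounded below.*

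*Proof.* By conformal invariance, we may assume that $g=1$ and that $\rho$ has mass $1/8$ on each cell $O_j$ of an octant partition. If $O_j$ has vertices $a,b,c$, define for any function $w$
$$w^j(x)=w(|x_1|a+|x_2|b+|x_3|c).$$
Then $\rho^j$ is an unconditional density, and the second assertion is clear. For Lipschitz $w$, each $w^j$ is Lipschitz, and by (2)
$$\int(\rho-1)w-\tfrac14\int|\nabla w|^2=\frac18\sum_j\Big[\int(\rho^j-1)w^j-\tfrac14\int|\nabla w^j|^2\Big]\le\frac18\sum_jE(\rho^j).$$
Thus $E(\rho)\le\frac18\sum E(\rho^j)$, while $D(\rho)=\frac18\sum D(\rho^j)$. ∎

## 4. The lower bound in Theorem 1

In this section $\rho$ is an even density and $\varrho$ is its decreasing rearrangement on $[0,1]$. Thus $y\ge0$, and $\int_A(\rho-1)\le y(\sigma(A))$ for every measurable set $A$. Put
$$\iota(m)=\sqrt{m(2-m)},\qquad I(s)=\iota(\min\{s,1-s\}).$$

**Lemma 5.** $\displaystyle E(\rho)\le\int_0^1\frac{y^2}{I^2}\,ds$.

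*Proof.* Let $w$ be an even polynomial that is nonconstant on $S^2$. Put $s(\tau)=\sigma(w>\tau)$, and let $P(\tau)$ be the length of $\{w=\tau\}$ divided by $4\pi$. We first show that $P(\tau)\ge I(s(\tau))$ at regular values $\tau$. This is the isoperimetric inequality on the projective plane.

The level set is a finite union of disjoint smooth Jordan curves. None is invariant under the antipodal map. Otherwise that map would exchange the two sides of the curve, by Brouwer's fixed point theorem. This is impossible because $w-\tau$ is even and changes sign across the curve.

The curves therefore come in antipodal pairs, bounding discs $\pm C_i$ with $m_i:=2\sigma(C_i)\le1$. By the spherical isoperimetric inequality, the $i$-th pair contributes at least $\iota(m_i)$ to $P(\tau)$.

Crossing a curve changes both the sign of $w-\tau$ and the parity of the number of discs containing the point. Hence the discs cover either $\{w>\tau\}$ or $\{w<\tau\}$, and $\sum m_i\ge\min\{s(\tau),1-s(\tau)\}$. The claim follows because $\iota$ is increasing and concave on $[0,1]$ with $\iota(0)=0$.

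By the layer cake and coarea formulas,
$$\int(\rho-1)w\le\int y(s(\tau))\,d\tau\le\int\frac yI(s(\tau))\,P(\tau)\,d\tau=\int\frac yI(s(w))\,|\nabla w|\,d\sigma .$$
The level sets of $w$ are null, so $s(w)$ is uniformly distributed on $[0,1]$. The right side is therefore at most $\int_0^1y^2/I^2+\frac14\int|\nabla w|^2$. Now apply (2). ∎

**Proposition 6.** *Let $\rho$ be an even density and $\delta=\|\rho-1\|_1$. Then*
$$E(\rho)\le\tfrac12D(\rho)\qquad\text{and}\qquad\mathcal H(\rho)\ge\tfrac13\delta^2+\tfrac{13}{1215}\delta^4 .$$

*Proof.* We may assume that $\rho$ is nonconstant, and bounded above and away from zero. Indeed, $D$ and $\delta$ converge along normalized truncations, and $E$ is lower semicontinuous.

The first inequality follows from Lemma 5 and (5), because $I^2\ge2s(1-s)$.

For the second, let $p=\sigma(\rho>1)$. Then $z:=y(p)=\max y=\delta/2$. Integrate (4) with $L=2$ for $F$ on $[0,p]$, and for $s\mapsto1-F(1-s)$ on $[0,1-p]$. Adding the results gives
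$$D(\rho)-\int_0^p\frac{y^2}{s(2-s)}-\int_p^1\frac{y^2}{1-s^2}\ \ge\ K(p+z),$$
where $K(r)=h_2(r,p)+h_2(1-r,1-p)$.

The weight in these two integrals equals $I^{-2}$ except between $p$ and $1/2$. On that interval we use $y\le z$. With $\alpha=1-2p$, Lemma 5 yields
$$\mathcal H(\rho)\ge K(p+z)-z^2\int_p^{1/2}\Big(\frac1{s(2-s)}-\frac1{1-s^2}\Big)ds
=K(p+z)-\frac{z^2}2\log\frac{1-\alpha^2/9}{1-\alpha^2}.$$
This holds whether $p\le1/2$ or $p\ge1/2$.

We have $K(p)=K'(p)=0$ and
$$K''(r)=\frac1r+\frac1{1-r}-\frac1{2-r}-\frac1{1+r}=4\sum_{j\ge0}(1-3^{-2j-1})(1-2r)^{2j}.$$
Put $M_j=\int_0^12(1-t)(\alpha-2zt)^{2j}\,dt$. Taylor's formula and the series for the logarithm give
$$\frac{\mathcal H(\rho)}{z^2}\ \ge\ \frac43+\sum_{j\ge1}\Big[2(1-3^{-2j-1})M_j-\frac{1-9^{-j}}{2j}\alpha^{2j}\Big].$$

As a function of $z\in\mathbb R$, $M_j$ is convex. Its derivative vanishes at $z=\alpha$, because $\int_0^1t(1-t)(1-2t)^{2j-1}dt=0$. Evaluating there gives $M_j\ge\alpha^{2j}/(2j+1)$, so every bracket is nonnegative.

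The first bracket equals
$$\frac{52}{27}\Big(\alpha^2-\frac43\alpha z+\frac23z^2\Big)-\frac49\alpha^2=\frac{40}{27}\Big(\alpha-\frac{13}{15}z\Big)^2+\frac{208}{1215}z^2 .$$
Hence $\mathcal H(\rho)\ge\frac43z^2+\frac{208}{1215}z^4$, which is the claim. ∎

Apply Proposition 6 to the eight densities of Corollary 4. Since $\|\rho-g\|_1=\frac18\sum\|\rho^j-1\|_1$ and $\frac{13}{1215}>\frac1{94}$, Jensen's inequality proves the stability inequality in Theorem 1.

**Remark.** Corollary 4 and the first inequality of Proposition 6 already prove (1).

Suppose $\int x\rho=0$. The function $\log g_o$ is convex in $\hat o\cdot x\in[-1,1]$ and takes opposite values at the endpoints, so it lies below a linear function of $x$. Hence $D(\rho\|g_o)\ge D(\rho)$, and (1) gives $2E(\rho)\le D(\rho)$. This is the inequality of [ABS, GKSV]. Conversely, it implies (1) by Hersch's balancing.

If also $\rho=e^u$, then (2) with $w=u/2$ gives
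$$-\int u=\int(\rho-1)u-D(\rho)\le\int(\rho-1)u-2E(\rho)\le\frac18\int|\nabla u|^2 .$$
This is the inequality conjectured by Chang and Yang and proved in [GM].

## 5. The inequalities in Theorem 2

Let $\theta(r)=\frac{(r-1)^2}{2(r+1)}$, and note that $\kappa<1/3$. We prove that every unconditional density satisfies
$$D(\rho)-2E(\rho)\ge\kappa\int\theta(\rho). \tag{6}$$
By Corollary 4 this gives the first inequality of Theorem 2. The second is the Cauchy–Schwarz inequality.

### 5.1 Axially symmetric densities

**Lemma 7.** *Inequality (6) holds if $\rho(x)=\varrho(1-|x_3|)$ with $\varrho$ continuous, positive and nonincreasing on $[0,1]$.*

*Proof.* Put
$$a=\frac Fs,\qquad b=\frac y{1-s},\qquad q=1-b=\frac{1-F}{1-s},\qquad\nu=\frac\varrho a .$$
Then $1\le a\le1/s$, $\ q\le\varrho\le a$, and $q,\nu\in(0,1]$. Also put
$$\gamma=\frac{2\kappa a^2}{(1+a)^2},\qquad\Gamma=\frac{2\kappa}{(1+s)^2}.$$
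These satisfy $\kappa/2\le\gamma\le\Gamma$ and $6\gamma\le a$.

Since $\varrho_1=aq$, formulas (3) and (5) give
$$D-2E=\int_0^1\Big(aB(\nu|q)+\frac{1-s}{2-s}\,b^2\Big)ds. \tag{7}$$

The function $s\theta(a)$ vanishes at both endpoints, and its derivative is $\theta(a)+\theta'(a)(\varrho-a)$. Subtracting this derivative from $\theta(\varrho)$, and using $\varrho\ge\nu$, we get
$$\kappa\int_0^1\theta(\varrho)=\int_0^1\frac{2\kappa(a-\varrho)^2}{(1+a)^2(1+\varrho)}\le\int_0^1\gamma\,\frac{(1-\nu)^2}{1+\nu}. \tag{8}$$

Both $\Gamma$ and $\frac{1-s}{2-s}$ have integral $\kappa$ over $[0,1]$. So
$$c(s):=\int_s^1\Big(\Gamma(t)-\frac{1-t}{2-t}\Big)dt=\kappa\frac{1-s}{1+s}-(1-s)^2\int_0^1\frac{t\,dt}{1+(1-s)t}$$
vanishes at $s=0$ and $s=1$. The last integral is at least $\kappa$, so $c(s)\le\kappa s^2(1-s)/(1+s)$. Moreover,
$$0\le(1-s)b'=\varrho-q=(\nu-q)+\nu b\,\frac{1-s}s .$$
Using $2s^2\le1+s$ and $s(1-s^2)\le\frac25$, we obtain
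$$2cbb'\le\kappa b(\nu-q)_++\Gamma s(1-s^2)\nu b^2\le2\gamma b(\nu-q)_++\tfrac25\Gamma\nu b^2 .$$
Integration by parts now gives
$$\int_0^1\frac{1-s}{2-s}b^2=\int_0^1(\Gamma b^2-2cbb')\ge\int_0^1\gamma\Big[\big(1-\tfrac25\nu\big)b^2-2b(\nu-q)_+\Big]. \tag{9}$$

By (7)–(9) and $a\ge6\gamma$, it suffices to show that
$$\Xi:=6B(\nu|q)+\big(1-\tfrac25\nu\big)b^2-2b(\nu-q)_+-\frac{(1-\nu)^2}{1+\nu}\ \ge0 .$$
Let $d=|\nu-q|$. Taylor's formula gives $6B(\nu|q)\ge3d^2/\max\{\nu,q\}$.

*Case $\nu\ge q$.* Here $1-\nu=b-d$. Since $\frac1{1+\nu}\le1-\frac\nu2\le\frac1{2\nu}$,
$$\Xi\ge\frac\nu{10}b^2-\nu bd+\frac5{2\nu}d^2\ge\frac\nu{10}(b-5d)^2\ge0 .$$

*Case $\nu<q$.* Here $1-\nu=b+d$ and $\nu=q-d$. With $\lambda=(3-2\nu)/5$,
$$(1+\nu)\,\Xi\ge\lambda q\,b^2-(2+\lambda b)\,bd+\frac{2+3\nu+b}q\,d^2 .$$
The right side is nonnegative by the arithmetic–geometric mean inequality, because
$$4\lambda(2+3\nu+b)-(2+\lambda b)^2=\tfrac45(1-\nu)(1+6\nu)-\lambda^2b^2\ge0 .$$
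The last step uses $\lambda\le\frac35$ and $b\le1-\nu$. ∎

### 5.2 Reduction to axial symmetry

Put $\Theta(r)=B(r|1)-\kappa\theta(r)$. Since $(1+r)^2\ge4r$,
$$\Theta''=\frac1r-\frac{4\kappa}{(1+r)^3}>0,\qquad\Theta'''=-\frac1{r^2}+\frac{12\kappa}{(1+r)^4}<0 .$$
Also $\Theta'(r)=\log r+O(1)$. So the inverse $R:\mathbb R\to(0,\infty)$ of $\Theta'$ is real analytic, is comparable to the exponential function, and satisfies $R'>0$ and $R''>0$.

Fix $0<\beta<2$ and consider
$$J(\rho)=\int\Theta(\rho)-\beta E(\rho)$$
on unconditional densities. We show that $J$ has a minimizer of the form treated in Lemma 7. It follows that $J\ge0$, and letting $\beta\uparrow2$ proves (6).

**Step 1: existence.** By Proposition 6 and $\int\theta(\rho)\le1$, we have $J\ge(1-\beta/2)D-\kappa$. A minimizing sequence thus has bounded entropy. It is uniformly integrable, and a subsequence converges weakly in $L^1$. The convex functional $\int\Theta$ is weakly lower semicontinuous.

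To see that $E$ converges, write $E=\iint\ell\,\rho(x)\rho(x')-1$ with $\ell=\log(4/|x-x'|^2)\ge0$. The kernels $\min\{\ell,N\}$ are continuous. Young's inequality $\frac12\ell r\le r\log_+r+e^{\ell/2}$ gives
$$\iint_{\ell>N}\ell\,\rho(x)\rho(x')\le2(D(\rho)+1)\sup_{\sigma(A)=e^{-N}}\int_A\rho+4e^{-N/2}.$$
This tends to zero as $N\to\infty$, uniformly along the sequence. So a minimizer $\rho$ exists.

**Step 2: first and second variation.** Let $V=2(-\Delta)^{-1}(\rho-1)$. Then $V\in H^1$, so $e^{|V|}\in L^p$ for all finite $p$ by Trudinger's inequality.

Since $E$ is convex, $\rho$ also minimizes the strictly convex functional $\tilde\rho\mapsto\int(\Theta(\tilde\rho)-\beta V\tilde\rho)$. Hence $\rho=R(u)$ with $u=\beta V+\text{const}$, and
$$-\Delta u=2\beta(R(u)-1).$$
By elliptic regularity, $u$ is real analytic. Put
$$P=2\beta R'(u),\qquad\mathcal L=-\Delta-P,\qquad Q(\varphi)=\int(|\nabla\varphi|^2-P\varphi^2).$$

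The second variation of $J$ gives $\int\eta^2/P\ge\int\eta(-\Delta)^{-1}\eta$ for bounded unconditional $\eta$ of mean zero. The right side is at least $2\int\eta\varphi-\int|\nabla\varphi|^2$ for any Lipschitz $\varphi$. Taking $\eta=P\varphi$, we find
$$Q(\varphi)\ge0\quad\text{for all unconditional Lipschitz }\varphi\text{ with }\int P\varphi=0. \tag{10}$$

Let $\Omega_i$ be the rotation field about the $x_i$-axis, and put $k_i=\Omega_iu$. Differentiating the equation for $u$ gives
$$\mathcal Lk_i=0,\qquad\mathcal L(\Omega_jk_i)=2\beta R''(u)\,k_ik_j. \tag{11}$$

**Step 3: each $k_i$ has one sign on the positive octant.** Take $i=1$. The function $k_1$ is even in $x_1$ and odd in $x_2$ and $x_3$. So $k=\operatorname{sgn}(x_2x_3)k_1$ is unconditional and Lipschitz. Testing $\mathcal Lk_1=0$ with $\operatorname{sgn}(x_2x_3)k_\pm$ gives $Q(k_\pm)=0$.

Suppose both $k_+$ and $k_-$ are nonzero. Then some nonzero combination $\varphi$ of them has $\int P\varphi=0$ and $Q(\varphi)=0$. By (10), $\varphi$ is $Q$-orthogonal to all functions admissible there. It is also $Q$-orthogonal to constants, and hence, by symmetry, to all Lipschitz functions.

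Thus $\mathcal L\varphi=0$, and $\varphi$ is analytic. But $\varphi$ vanishes on $\{x_2=0\}$, and so does its normal derivative, because $\varphi$ is even in $x_2$. Uniqueness for the analytic Cauchy problem gives $\varphi\equiv0$, a contradiction.

**Step 4: axial symmetry.** By (11),
$$2\beta\int R''(u)\,k_1k_2k_3=\int k_3\,\mathcal L(\Omega_2k_1)=0 .$$
The product $k_1k_2k_3$ is unconditional, so by Step 3 it has one sign on the sphere. As $R''>0$, it vanishes identically. By analyticity one factor vanishes identically, say $k_3$. Hence $u=U(x_3)$ with $U$ smooth and even on $[-1,1]$.

**Step 5: monotonicity.** Let $\psi=\Omega_2k_2-\Omega_1k_1=(x_1^2-x_2^2)U''$. By (11),
$$\mathcal L\psi=2\beta R''(u)(x_1^2-x_2^2)(U')^2 .$$
The function $\varphi=(x_1^2-x_2^2)\min\{U'',0\}$ is admissible in (10). It equals $\psi$ where $U''<0$ and vanishes elsewhere. Therefore
$$0\le Q(\varphi)=\int\varphi\,\mathcal L\psi=2\beta\int R''(u)(x_1^2-x_2^2)^2(U')^2\min\{U'',0\}.$$
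So $U'=0$ on the open set $\{U''<0\}$, which must then be empty.

Thus $U$ is even and convex, and $\rho=R(U(x_3))$ is nondecreasing in $|x_3|$. Lemma 7 applies, and (6) is proved. ∎

## 6. Upper bounds for the constants

**The upper bound in Theorem 1.** Write $t=|x_3|$. The functions
$$y_1=1-t^2,\qquad y_2=t+(1-t^2)\operatorname{artanh}t$$
solve $y''+2y/(1-t^2)=0$, with $y_1y_2'-y_1'y_2=2$. Let $Y=y_2/y_2(\frac12)$ on $[0,\frac12]$ and $Y=y_1/y_1(\frac12)$ on $[\frac12,1]$. Then $Y$ increases from $0$ to $1$ and decreases back to $0$.

The function $f(x)=-Y'(|x_3|)$ is therefore even and bounded, with $\int f=0$ and $\|f\|_1=2$. By (3) and integration by parts,
$$\lim_{\varepsilon\downarrow0}\frac{\mathcal H(1+\varepsilon f)}{\varepsilon^2}=\int_0^1\Big(\frac{Y'^2}2-\frac{Y^2}{1-t^2}\Big)dt=\frac1{y_1(\frac12)\,y_2(\frac12)}=\frac{32}{12+9\log3}.$$

Suppose $\|1+\varepsilon f-g_o\|_1\le2\varepsilon$. Then $\|g_o-1\|_1\le4\varepsilon$. This forces $|o|=O(\varepsilon)$, since $g_o=1+4\,o\cdot x+O(|o|^2)$ and $\|g_o-1\|_1$ is bounded below away from $o=0$. Testing against the even function $\operatorname{sgn}f$ removes the linear term. Hence
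$$\inf_{g\in\mathcal M}\|1+\varepsilon f-g\|_1=2\varepsilon+O(\varepsilon^2),$$
and $c_*\le8/(12+9\log3)$. This completes the proof of Theorem 1. ∎

**Optimality in Theorem 2.** Let $\rho_N(x)=F'(1-|x_3|)$ with
$$F(s)=\frac{Ns}{1+(N-1)s},\qquad N\to\infty .$$
This density is unconditional, so $g=1$ is a median. We have $D(\rho_N)\to\infty$ and $\|\rho_N-1\|_1\to2$.

Here $F'=\varrho_1$, so the first term in (7) vanishes. Also $b\uparrow1$ on $(0,1)$. Therefore
$$\mathcal H(\rho_N)-\tfrac12D(\rho_N)=\frac12\int_0^1\frac{1-s}{2-s}\,b^2\,ds\ \longrightarrow\ \frac\kappa2=\frac\kappa8\cdot2^2 .$$
The gaps in both inequalities of Theorem 2 thus tend to zero, while each term on the right stays bounded away from zero. So none of the constants can be increased. ∎
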